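\documentclass[a4paper,11pt,leqno]{article}
\usepackage[a4paper,left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\addtocounter{section}{-1}

\title{\large\textbf{ABSENCE OF A GIANT COMPONENT AT THE CRITICAL LEVEL\\ FOR THE GAUSSIAN FREE FIELD}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the excursion set of the Gaussian free field on $\Z^d$, $d\geq 3$, at its critical level $h_*$. At levels below $h_*$, a large box contains a cluster of macroscopic volume with probability tending to one. At levels above $h_*$ it does not, and the level $h_*$ itself was undecided. We show in every dimension $d\geq3$ that there is no such giant component at $h_*$: for each $\varepsilon>0$, the probability that a box of side length $L$ contains a cluster of volume $\varepsilon L^d$ is bounded away from one, uniformly in $L$. We also show that there is no infinite cluster at $h_*$ if the mean number of clusters crossing an annulus stays bounded. Whether this last hypothesis can be removed remains open.
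\end{abstract}

\section{Introduction}

This article is concerned with level-set percolation for the Gaussian free field on $\Z^d$, $d\geq3$, at the critical level. The model goes back to \cite{LS}, \cite{BLM}, and its non-critical phases are by now well understood. Little is known at the transition, mainly because the correlations of the field are not summable. We determine here exactly which levels have a giant component in large boxes, and we show that a hyperscaling bound forces the transition to be continuous.

\bigskip

Let us state the results, leaving part of the notation to Section \ref{S1}. Under $\P$,
\begin{equation}\label{phi}
\varphi=(\varphi_x)_{x\in\Z^d}\text{ is a centered Gaussian field with }\E[\varphi_x\varphi_y]=g(x,y),
\end{equation}
where $g$ is the Green function of simple random walk. Given a level $h\in\mathbb{R}$, a site $x$ is \emph{open} if $\varphi_x\geq h$. We write $\eta(h)$ for the probability that the origin belongs to an infinite open cluster, and set
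\begin{equation}\label{hstar}
h_*=\inf\{h\in\mathbb{R}\,;\ \eta(h)=0\}.
\end{equation}
One has $0<h_*<\infty$ for all $d\geq3$, see \cite{BLM}, \cite{RS}, \cite{DPR}. The transition is sharp \cite{DGRS}, and $\eta$ is analytic away from $h_*$ \cite{PS}. For a finite set $\Lambda\subset\Z^d$, let
\begin{equation}\label{K}
K^h(\Lambda)=\text{the largest cardinality of a connected set of open sites in }\Lambda,
\end{equation}
and let $Q_L=[0,L)^d\cap\Z^d$. We say that there is a \emph{giant component} at level $h$ if
\begin{equation}\label{giant}
\lim_{L\to\infty}\P\big[K^h(Q_L)\geq\varepsilon L^d\big]=1,\qquad\text{for some }\varepsilon>0.
\end{equation}
It follows from \cite{DGRS} that \eqref{giant} holds when $h<h_*$, and it plainly fails when $h>h_*$. A giant component at $h_*$ would be the usual signature of a first-order transition. Our first result, Theorem \ref{T1}, rules it out:
\begin{equation}\label{R1}
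\inf_{L\geq1}\P\big[K^{h_*}(Q_L)<\varepsilon L^d\big]>0,\qquad\text{for all }\varepsilon>0\text{ and }d\geq3.
\end{equation}
Thus \eqref{giant} fails at $h_*$ along every sequence of scales. We deduce in Corollary \ref{C1} that
\begin{equation}\label{R2}
\text{there is a giant component at level $h$ if and only if $h<h_*$.}
\end{equation}
The bound \eqref{R1} persists in a window of width $L^{-(d-2)/2}$ below $h_*$, which is the width predicted in \cite{W} for the critical window in low dimension.

Our second result bears on the conjecture that $\eta(h_*)=0$. Let $N^h_\ell$ be the number of clusters of the ball $B(0,2\ell)$ which join $B(0,\ell)$ to the sphere $S(0,2\ell)$. Boundedness of the number of such crossing clusters at criticality is a form of hyperscaling, expected in low dimension, see \cite{A}, \cite{BCKS} for Bernoulli percolation. We prove in Theorem \ref{T2} that, for all $d\geq3$,
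\begin{equation}\label{R3}
\sup_{\ell\geq1}\E\big[N^{h_*}_\ell\big]<\infty\quad\text{implies}\quad\eta(h_*)=0.
\end{equation}
We do \emph{not} prove that $\eta(h_*)=0$ unconditionally. That statement would imply \eqref{R1}, and Remark \ref{Rem} describes the case we cannot exclude.

For Bernoulli percolation, the absence of an infinite cluster at criticality was recently established in all dimensions. One proof combines the reduction of Kozma and Nitzan \cite{KN} with the proof of their connection inequality, see \cite{Le}, \cite{BR}. Another is due to Wu and Yang \cite{WY}. Both rely on the fact that revealing part of the configuration leaves the law of the rest unchanged. For the free field, the values on a large cluster carry information about the field far away, and these arguments do not apply as they stand. The free field on the metric graph is known not to percolate at its critical level \cite{Lu}. There the critical level is $0$, and the proof uses a symmetry which is not available at $h_*$.

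\bigskip

The proof of \eqref{R1} has three steps. We assume that $Q_L$ contains a cluster of volume $\varepsilon L^d$ with probability very close to one, and we show that percolation then occurs at a strictly higher level.

The first step carries the assumption from scale $L$ to scale $r=ML$, where $M$ is a large constant. The point is that the density of the cluster drops only by a factor independent of $M$, see Proposition \ref{Pgrow}. Among many translates of a dense cluster, two must meet. If they have the same mass profile, their union is longer and nearly as dense.

The second step shows that the dense cluster at scale $r$ is unique, see Proposition \ref{Puniq}. If there were two, then distinct large clusters would come within distance of order $L$ of each other in a fraction at least of order $M^{-1}$ of the box. On the other hand, Lemma \ref{Ltwo} bounds this fraction by a multiple of $M^{-5/4}$. This lemma is a two-arm estimate in the line of \cite{AKN}, \cite{C}, \cite{H}. We take from \cite{WY} the concave function of the cluster volumes on which it rests, as well as the idea of chaining such an estimate across the box. In those works two clusters are joined by opening sites or edges, at a cost which grows with their distance. We use the FKG inequality instead, and the cost does not depend on $L$.

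The third step is a finite-size criterion, see Proposition \ref{Pcrit}. It uses the renormalization along binary trees of \cite{SS}, \cite{RS}, with good boxes of the kind introduced in \cite{S}. Such schemes absorb the long-range dependence by lowering the level. At scale $r$ the required change is only of order $r^{-(d-2)/2}$, and a shift of this size has bounded Cameron--Martin norm. We can therefore pay for it in advance, and end up above the level we started from. The proof of \eqref{R3} uses the last two steps.

\bigskip

Section \ref{S1} gathers the notation and two estimates on the free field. Section \ref{S2} contains the passage to larger scales, and Section \ref{S3} the uniqueness of large clusters. The finite-size criterion and the main Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}.

\medskip

The letters $c,c'$ stand for positive constants which depend only on $d$ and may differ from one occurrence to the next, whereas $c_0,c_1,c_2$ keep their values. Any further dependence is displayed, as in $c(\alpha)$. In particular, no constant depends on $h$ or $L$.

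\section{Notation and preliminary estimates}\label{S1}

This section fixes the notation and records what we need about the free field.

Throughout, $d\geq3$. We write $B(x,r)$ and $S(x,r)$ for the ball and the sphere with center $x$ and radius $r$ in the norm $|\cdot|_\infty$, and $Q_L(x)=x+Q_L$. Intervals are intervals of integers. Paths are nearest-neighbor paths, except for $*$-paths, whose steps have $\ell^\infty$-length one. The \emph{clusters of} $\Lambda$ are the connected components of the set of open sites in $\Lambda$, and $\{x\leftrightarrow y\text{ in }\Lambda\}$ is the event that $x$ and $y$ belong to the same cluster of $\Lambda$. We set
\begin{equation}\label{lambda}
\lambda_r=r^{-(d-2)/2},\qquad p(\Lambda,\beta)=\P\big[K^h(\Lambda)<\beta|\Lambda|\big],
\end{equation}
the level $h$ being implicit in the second definition.

The measure $\P$ is invariant under the symmetries of $\Z^d$ and ergodic under translations. A Gaussian field with non-negative covariances satisfies the FKG inequality, whatever its mean: bounded increasing functions of it are positively correlated, see \cite{P}. For increasing events $A_1,\dots,A_n$, this gives the square-root trick
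\begin{equation}\label{sqrt}
\min_{i\leq n}\P[A_i^c]\leq\P\big[(A_1\cup\dots\cup A_n)^c\big]^{1/n}.
\end{equation}

Let $P_y$ be the law of simple random walk $(X_n)_{n\geq0}$ started at $y$, and let $T_U$ be its exit time from a finite set $U$. We decompose
\begin{equation}\label{markov}
\varphi=\psi^U+\xi^U,\qquad\text{where }\xi^U_y=E_y\big[\varphi_{X_{T_U}}\big].
\end{equation}
The field $\xi^U$ is harmonic in $U$ and measurable with respect to $\mathcal{G}_U=\sigma(\varphi_y\,;\,y\notin U)$. The field $\psi^U$ is independent of $\mathcal{G}_U$. It is centered Gaussian, and its covariance is the Green function of the walk killed outside $U$, see for instance \cite{RS}, Lemma 1.2. If $U$ is a union of boxes $U_i$ at mutual distance at least $2$, then the $\psi^{U_i}$ are independent, their sum is $\psi^U$, and $\xi^U=\xi^{U_i}$ on $U_i$.

The Dirichlet form is $\cE(f)=\frac1{2d}\sum(f_y-f_z)^2$, the sum being over the edges $\{y,z\}$ of $\Z^d$. If $k$ is deterministic and vanishes outside $U$, the law of $\psi^U+k$ has density $\exp\{\cE(k,\cdot)-\frac12\cE(k)\}$ with respect to that of $\psi^U$. By the inequalities of Cauchy--Schwarz and Pinsker, every event $E$ satisfies
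\begin{align}
&\P[\psi^U\in E]^2\leq e^{\cE(k)}\,\P[\psi^U+k\in E],\label{CM1}\\
&\big|\P[\psi^U+k\in E]-\P[\psi^U\in E]\big|\leq\cE(k)^{1/2}.\label{CM2}
\end{align}
The same holds with $\varphi$ in place of $\psi^U$ when $k$ has finite support. We will use the cut-off function
\begin{equation}\label{chi}
\chi^{x,r}_y=\max\big\{0,\min\{1,\,2-|y-x|_\infty/r\}\big\},\qquad\text{for which }\cE(\lambda_r\chi^{x,r})\leq c.
\end{equation}

\begin{lemma}\label{Lharm}
$(x\in\Z^d$, $r\geq1$ an integer, $U=B(x,10r))$
\smallskip

\noindent There is a probability measure $\pi_x$ on $B(x,3r)$ such that
\begin{equation}\label{harnack}
\max_{B(x,r)}|\xi^U|\leq c\sum_y\pi_x(y)\,|\xi^U_y|.
\end{equation}
Moreover, for all $y\in B(x,3r)$, all $y'\in\Z^d$ and all finite sets $U'$,
\begin{equation}\label{cov}
\E\big[(\xi^U_y)^2\big]\leq c\lambda_r^2,\qquad0\leq\E\big[\xi^U_y\xi^{U'}_{y'}\big]\leq g(y,y').
\end{equation}
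\end{lemma}

\begin{proof}
Let $\pi_x$ be the exit distribution from $B(x,2r)$ of the walk started at $x$. By the Harnack inequality (\cite{La}, Section 1.7), the exit distribution of the walk started at any point of $B(x,r)$ is at most $c\pi_x$. As $\xi^U$ is harmonic in $U$, this gives \eqref{harnack}.

The covariance $\E[\xi^U_y\xi^{U'}_{y'}]$ is the mean of $g(X_{T_U},X'_{T_{U'}})$ for two independent walks started at $y$ and $y'$. Since $g$ is superharmonic in each variable, this mean is at most $E_y[g(X_{T_U},y')]$, which is at most $g(y,y')$. Both bounds in \eqref{cov} follow, because $g(z,y)\leq c|z-y|_\infty^{2-d}$ for $z\neq y$.
\end{proof}

The next lemma says that an event which is unlikely for $\varphi$ stays unlikely when the harmonic part is removed and the level is changed by a multiple of $\lambda_r$. No monotonicity is required.

\begin{lemma}\label{Lshift}
$(x\in\Z^d$, $r\geq1$ an integer, $U=B(x,10r)$, $t\in\mathbb{R})$
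\smallskip

\noindent If the event $E$ depends only on the coordinates in $B(x,r)$, then
\begin{equation}\label{shift}
\P[\psi^U-t\lambda_r\in E]\leq c(t)\,\P[\varphi\in E]^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\xi^U+t\lambda_r$ and $\chi=\chi^{x,r}$. For every edge $\{y,z\}$,
\[
(\chi_yf_y-\chi_zf_z)^2=(\chi_y^2f_y-\chi_z^2f_z)(f_y-f_z)+f_yf_z(\chi_y-\chi_z)^2.
\]
The first term on the right sums to zero, because $f$ is harmonic on the support of $\chi$. Hence \eqref{cov} yields $\E[\cE(\chi f)]\leq c(1+t^2)$, and the $\mathcal{G}_U$-measurable event $\{\cE(\chi f)\leq2c(1+t^2)\}$ has probability at least $1/2$. On $B(x,r)$ we have $\varphi=\psi^U-t\lambda_r+\chi f$. We apply \eqref{CM1} conditionally on $\mathcal{G}_U$, with $k=\chi f$, and find
\[
\P[\psi^U-t\lambda_r\in E]^2\leq e^{\cE(\chi f)}\,\P[\varphi\in E\,|\,\mathcal{G}_U].
\]
Integrating over the above event gives \eqref{shift}.
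\end{proof}

\section{Dense clusters at larger scales}\label{S2}

In this section we draw two consequences from the presence of a dense cluster in $Q_L$. Proposition \ref{Pgrow} produces dense clusters in larger boxes, and Lemma \ref{Lconn} bounds connection probabilities from below. Only the FKG inequality and the symmetries of $\P$ are used.

We first lengthen a box in one direction.

\begin{lemma}\label{Lstep}
$(h\in\mathbb{R}$, integers $w\geq1$ and $a\geq n\geq2$, $\beta\geq4/n)$
\smallskip

\noindent Let $D$ be a box in $\Z^{d-1}$, and let $R_j=[0,(a+j)w)\times D$ for $j\geq0$. There exist $j\in\{1,\dots,n\}$ and a number $\gamma(a)>0$, depending only on $a$, such that
\begin{equation}\label{step}
p(R_j,\beta_j)\leq2\,p(R_0,\beta)^{\gamma(a)},\qquad\text{where }\beta_j=\beta\Big(1-2n\Big(\frac1a-\frac1{a+j}\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Set $m=\beta|R_0|$ and $\kappa=1/(a(a+1))$. The $k$-th \emph{slice} is the set $[(k-1)w,kw)\times D$. A \emph{profile} is a vector $(u_1,\dots,u_a)$ whose entries are multiples of $\kappa m/a$ between $0$ and $m$, and whose sum is at least $(1-\kappa)m$. The number $J$ of profiles depends only on $a$. Given a profile $u$, consider the increasing event
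\[
A_u=\{R_0\text{ contains a connected open set with at least $u_k$ sites in slice $k$, for all }k\leq a\}.
\]
If $K^h(R_0)\geq m$, then some $A_u$ occurs: truncate the slice counts of a largest cluster at $m$ and round them down. By \eqref{sqrt}, we can fix $u$ such that $\P[A_u^c]\leq p(R_0,\beta)^{1/J}$.

Suppose that the translates of $A_u$ by $iwe_1$, $0\leq i\leq n$, all occur, and let $C_0,\dots,C_n$ be connected sets realizing them. These sets lie in $R_n$, which has at most $2|R_0|$ sites. Their cardinalities add up to at least $(n+1)m/2>2|R_0|$. Hence $C_i$ meets $C_{i+j}$ for some $i$ and some $1\leq j\leq n$. The union of these two sets is a connected subset of $R_j+iwe_1$. With $u_k=0$ for $k\notin\{1,\dots,a\}$, it has at least $\sum_k\max\{u_k,u_{k-j}\}$ sites.

We split this sum into residue classes modulo $j$. Let $t_1,\dots,t_s$ be the entries of $u$ in one class, so that $s\leq(a+j)/j$, and let $t_0=t_{s+1}=0$. We bound $\max\{t_l,t_{l-1}\}$ from below by $t_l$ up to the index of a largest entry, and by $t_{l-1}$ afterwards. This gives
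\[
\sum_{l=1}^{s+1}\max\{t_l,t_{l-1}\}\geq\sum_lt_l+\max_lt_l\geq\Big(1+\frac j{a+j}\Big)\sum_lt_l.
\]
Since $|R_0|/|R_j|=1-j/(a+j)$, it follows that
\[
\frac{|C_i\cup C_{i+j}|}{|R_j|}\geq\beta(1-\kappa)\Big(1-\frac{j^2}{(a+j)^2}\Big)\geq\beta_j.
\]
In the last step we used that $\kappa\leq\frac1a-\frac1{a+j}$ and $\frac{j^2}{(a+j)^2}\leq n(\frac1a-\frac1{a+j})$.

Thus, outside an event of probability at most $(n+1)p(R_0,\beta)^{1/J}$, one of the increasing events $\{K^h(R_j+iwe_1)\geq\beta_j|R_j|\}$, $0\leq i<i+j\leq n$, occurs. There are at most $n^2$ of them. A second application of \eqref{sqrt} and translation invariance give \eqref{step}, with $\gamma(a)=1/(Ja^2)$.
\end{proof}

The losses of density in \eqref{step} telescope. This is why the constant $c_0$ below does not depend on $M$.

\begin{proposition}\label{Pgrow}
$(\varepsilon,\delta\in(0,1)$, $M\geq2$ an integer, $c_0=2^{-2d-1})$
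\smallskip

\noindent There exist $L_0(\varepsilon)$ and $\delta'(\varepsilon,\delta,M)>0$ such that, for all $h\in\mathbb{R}$ and $L\geq L_0$,
\begin{equation}\label{grow}
p(Q_L,\varepsilon)\leq\delta'\quad\text{implies}\quad p(Q_{ML},c_0\varepsilon)\leq\delta.
\end{equation}
\end{proposition}

\begin{proof}
Let $n=\lceil2^{d+3}/\varepsilon\rceil$, $L_0=a_0=4dn$ and $w=\lceil L/a_0\rceil$. Then $L\leq a_0w\leq2L$, and therefore $p(Q_{a_0w},2^{-d}\varepsilon)\leq p(Q_L,\varepsilon)$. Starting from the box $Q_{a_0w}$ and the density $2^{-d}\varepsilon$, we apply Lemma \ref{Lstep} in the first direction as long as the current side length $aw$ satisfies $(a+n)w\leq ML$. We then do the same in each of the other directions.

In one direction, the numbers $2n(\frac1a-\frac1{a+j})$ add up to at most $2n/a_0=1/(2d)$. Hence the density never falls below $2^{-d-1}\varepsilon\geq4/n$, and the lemma does apply at each step. The final box $R$ is contained in $Q_{ML}$, and its sides are longer than $ML/2$. Consequently $p(Q_{ML},c_0\varepsilon)\leq p(R,2^{-d-1}\varepsilon)$. There are at most $dMa_0$ steps, and $a\leq Ma_0$ in each of them. So \eqref{step} shows that $p(R,2^{-d-1}\varepsilon)\leq\delta$ when $\delta'$ is small enough in terms of $\varepsilon$, $\delta$ and $M$.
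\end{proof}

\begin{lemma}\label{Lconn}
$(\varepsilon\in(0,1)$, $h\in\mathbb{R}$, $L\geq1)$
\smallskip

\noindent There exists $\alpha_0(\varepsilon)>0$ such that $p(Q_L,\varepsilon)\leq1/2$ implies
\begin{equation}\label{conn}
\P\big[0\leftrightarrow v\text{ in }B(0,3L)\big]\geq\alpha_0(\varepsilon),\qquad\text{for all }v\in B(0,2L).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau(z)=\P[0\leftrightarrow z\text{ in }B(0,L)]$. The expected number of ordered pairs of sites connected in $Q_L$ is at least $\varepsilon^2L^{2d}/2$, so that $\sum_z\tau(z)\geq\varepsilon^2L^d/2$. With $t=3^{-d}\varepsilon^2/4$, the set $G=\{z\in B(0,L)\,;\,\tau(z)\geq t\}$ therefore has at least $\varepsilon^2L^d/4$ elements. In particular $\P[\varphi_0\geq h]\geq t$, which settles the case $v=0$.

Call $x,y\in B(0,2L)$ \emph{linked} if they are neighbors, or if $x+G$ meets $y+G$. In both cases, the FKG inequality gives $\P[x\leftrightarrow y\text{ in }B(0,3L)]\geq t^2$. Let $0=x_0,\dots,x_k=v$ be a shortest sequence in $B(0,2L)$ whose consecutive terms are linked. The sets $x_i+G$ with $i$ even are disjoint subsets of $B(0,3L)$, so that $k\leq8\cdot7^d\varepsilon^{-2}$. By the FKG inequality, the probability in \eqref{conn} is at least $t^{2k}$.
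\end{proof}

\section{Uniqueness of large clusters}\label{S3}

The aim of this section is Proposition \ref{Puniq}. It shows that two dense clusters are unlikely at scale $ML$, provided that sites at distance of order $L$ are connected with probability bounded below, and that large clusters are present almost everywhere.

We fix a level $h$, integers $L\geq1$ and $M\geq2$, and a real number $m$, and we set
\begin{equation}\label{scales}
r=ML,\quad\Lambda=[-r,2r)^d,\quad\Lambda'=B(0,3r),\quad\Lambda''=B(0,6r).
\end{equation}
We assume that $m\geq r^d/M^2$. A cluster $X$ of $\Lambda''$ is \emph{large} if $|X\cap\Lambda'|\geq m$. We denote by $D_{x,y}$ the event that $x$ and $y$ belong to distinct large clusters. The clusters of $\Lambda''$ and its closed sites, viewed as singletons, form a partition of $\Lambda''$, whose elements we call \emph{pieces}. Following \cite{WY}, Section 4, we consider
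\begin{equation}\label{Phi}
\Phi=\sum_{\text{pieces }X}\min\Big\{\frac{|X\cap\Lambda'|}m,1\Big\},\qquad\text{so that }0\leq\Phi\leq\frac{7^dr^d}m\leq7^dM^2.
\end{equation}
Uniting two pieces cannot increase this sum, and it lowers the sum by one when both are large. As the partition gets coarser when $\varphi$ increases, $\Phi$ is a decreasing function of $\varphi$.

The set $\Lambda$ is the disjoint union of the $(3M)^d$ boxes $Q_L(x)$, $x\in L\Z^d\cap\Lambda$, which we call \emph{cells}. Given $\alpha\in(0,1)$, a cell is \emph{full} if at least $\alpha L^d$ of its sites lie in large clusters. We will work under the following conditions, each of which becomes weaker as $\alpha$ decreases:
\begin{align}
&\P\big[0\leftrightarrow v\text{ in }B(0,3L)\big]\geq\alpha,\quad\text{for all }v\in B(0,2L),\label{H1}\\
&\E\big[\,|\Phi-\E[\Phi]|\,\big]\leq1/\alpha,\label{H2}\\
&\text{the expected number of cells which are not full is at most }M^{d-2}/\alpha.\label{H3}
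\end{align}
The key estimate is the following. What matters in it is that the exponent of $M$ is smaller than $-1$ and that the constant does not depend on $L$.

\begin{lemma}\label{Ltwo}
$(\eqref{H1}$, $\eqref{H2})$
\begin{equation}\label{two}
\sum_{x\in\Lambda}\P[D_{x,x+v}]\leq c(\alpha)\,M^{-5/4}\,r^d,\qquad\text{for all }v\in B(0,2L).
\end{equation}
\end{lemma}

\begin{proof}
Let $A=\lceil M^{1/10}\rceil$. By adjusting $c(\alpha)$, we may assume that $3\leq A\leq M$. We fix $v$, and define for $x\in\Lambda$
\[
F_x=\{x\leftrightarrow x+v\text{ in }B(x,3L)\},\qquad U_x=B(x,10AL).
\]
Let $\Gamma$ be the intersection of $\Lambda$ with a coset of $30AL\Z^d$. It has at most $n=(2M/A)^d$ elements. Let $\mathcal{G}=\mathcal{G}_U$, where $U=\bigcup_{x\in\Gamma}U_x$, and let $q_x=\P[F_x\,|\,\mathcal{G}]$. By the facts recalled below \eqref{markov}, the conditional law of $\varphi$ given $\mathcal{G}$ satisfies the FKG inequality, and the events $F_x$, $x\in\Gamma$, are independent under it.

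We first bound $\P[D_{x,x+v}\,|\,\mathcal{G}]$ by a covariance. Let $\Phi_x$ be the value of the sum \eqref{Phi} after the pieces containing $x$ and $x+v$ have been united. Like $\Phi$, it is a decreasing function of $\varphi$. We have $\Phi_x=\Phi$ on $F_x$, since $B(x,3L)\subset\Lambda''$. We also have $\Phi_x\leq\Phi-1_{D_{x,x+v}}$ everywhere. As $F_x$ is increasing,
\[
\E[\Phi1_{F_x}\,|\,\mathcal{G}]=\E[\Phi_x1_{F_x}\,|\,\mathcal{G}]\leq q_x\,\E[\Phi_x\,|\,\mathcal{G}]\leq q_x\big(\E[\Phi\,|\,\mathcal{G}]-\P[D_{x,x+v}\,|\,\mathcal{G}]\big).
\]
We sum over $\Gamma$ and take expectations. With the centered variable $Z=\sum_{x\in\Gamma}(q_x-1_{F_x})$, we obtain
\begin{equation}\label{two1}
\sum_{x\in\Gamma}\E\big[q_x1_{D_{x,x+v}}\big]\leq\E[\Phi Z]=\E\big[(\Phi-\E[\Phi])Z\big].
\end{equation}
Hoeffding's inequality, applied conditionally on $\mathcal{G}$, shows that $|Z|\leq\sqrt n\log M$ outside an event of probability at most $2e^{-2(\log M)^2}$. Moreover $|Z|\leq n$. By \eqref{Phi} and \eqref{H2},
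\begin{equation}\label{two2}
\E\big[(\Phi-\E[\Phi])Z\big]\leq\alpha^{-1}\sqrt n\log M+cM^2n\,e^{-2(\log M)^2}\leq c(\alpha)\,M^{-5/4}\,n,
\end{equation}
where we used that $n^{-1/2}\leq cM^{-27/20}$, because $d\geq3$.

It remains to see that $q_x$ is rarely small. Let $S_x=\lambda_{3L}^{-1}\max_{B(x,3L)}|\xi^{U_x}|$. Lemma \ref{Lharm}, with $AL$ in place of $r$, gives
\[
\E[S_x^{40}]\leq c\,(\lambda_{AL}/\lambda_{3L})^{40}\leq c'A^{-20}\leq c'M^{-2}.
\]
Let $\bar q(t)=\P[\psi^{U_x}+t\lambda_{3L}\in F_x]$. Since $F_x$ is increasing and depends only on the coordinates in $B(x,3L)$, we have $\bar q(-S_x)\leq q_x\leq\bar q(S_x)$. By \eqref{CM2} with $k=t\lambda_{3L}\chi^{x,3L}$, and \eqref{chi}, we have $|\bar q(t)-\bar q(0)|\leq c|t|$. Thus $|q_x-\bar q(0)|\leq cS_x$. Since $\E[q_x]\geq\alpha$ by \eqref{H1}, it follows that $q_x\geq\alpha-c(S_x+\E[S_x])$. Markov's inequality now yields
\begin{equation}\label{two3}
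\P[q_x<\alpha/2]\leq c(\alpha)\,M^{-2}.
\end{equation}

Together, \eqref{two1}, \eqref{two2} and \eqref{two3} show that $\sum_{x\in\Gamma}\P[D_{x,x+v}]\leq c(\alpha)M^{-5/4}n$. There are $(30AL)^d$ cosets, and $(30AL)^dn=(60r)^d$. This proves \eqref{two}.
\end{proof}

For $\beta>0$ and $x\in\Z^d$, we introduce the uniqueness event
\begin{equation}\label{Un}
\mathsf{U}_x(r,\beta)=\big\{\text{at most one cluster of $B(x,6r)$ has $\beta r^d$ or more sites in }x+\Lambda\big\}.
\end{equation}

\begin{proposition}\label{Puniq}
$(\eqref{H1}$, $\eqref{H2}$, $\eqref{H3})$
\smallskip

\noindent There exists $c_1(\alpha)$ such that, whenever $\beta r^d\geq m$,
\begin{equation}\label{uniq}
\P\big[\mathsf{U}_0(r,\beta)^c\big]\leq c_1(\alpha)\,\beta^{-2}M^{-1/4}.
\end{equation}
\end{proposition}

\begin{proof}
For two cells $Q$ and $Q'$, let
\[
\Delta(Q,Q')=L^{-2d}\sum_{x\in Q,\ y\in Q'}1_{D_{x,y}},
\]
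which is at most one. Let $Q^0,\dots,Q^k$, $k\geq1$, be distinct cells such that consecutive ones share a face. We claim that
\begin{equation}\label{chain}
\Delta(Q^0,Q^k)\leq\sum_{i=0}^k1\{Q^i\text{ is not full}\}+\alpha^{-2}\sum_{i=1}^k\Delta(Q^{i-1},Q^i).
\end{equation}
Indeed, fix a configuration in which all these cells are full. For each $i$, pick $x_i$ uniformly among the sites of $Q^i$ which lie in large clusters, independently for different $i$. The probability that $x_0$ and $x_k$ lie in distinct clusters is at least $\Delta(Q^0,Q^k)$. In that case, $x_{i-1}$ and $x_i$ lie in distinct clusters for some $i$. For a given $i$, this has probability at most $\alpha^{-2}\Delta(Q^{i-1},Q^i)$. This proves \eqref{chain}.

We join each ordered pair of distinct cells by the path which adjusts the coordinates one after the other. Each cell lies on at most $cM^{d+1}$ of these paths. Two sites in adjacent cells differ by an element of $B(0,2L)$. So by Lemma \ref{Ltwo}, the sum of $\E[\Delta(Q,Q')]$ over adjacent cells is at most $c(\alpha)M^{d-5/4}$. Summing \eqref{chain} over the paths, and using \eqref{H3}, we find
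\[
\sum_{Q,Q'}\E[\Delta(Q,Q')]\leq(3M)^d+c(\alpha)M^{d+1}\big(M^{d-2}+M^{d-5/4}\big)\leq c_1(\alpha)M^{2d-1/4}.
\]
If $\mathsf{U}_0(r,\beta)$ fails, two distinct large clusters have at least $\beta r^d$ sites each in $\Lambda$. In that case $\sum_{Q,Q'}\Delta(Q,Q')\geq\beta^2M^{2d}$. Markov's inequality gives \eqref{uniq}.
\end{proof}

\section{The critical level}\label{S4}

We now prove Theorems \ref{T1} and \ref{T2}. Both rest on the next proposition, whose hypotheses involve a single scale and a single level, and whose conclusion is a strict inequality.

\begin{proposition}\label{Pcrit}
$(h\in\mathbb{R}$, $r\geq1$ an integer, $\beta>0)$
\smallskip

\noindent There exists $\delta_0\in(0,1/2)$, depending only on $d$, such that
\begin{equation}\label{crit}
p(Q_r,\beta)\leq\delta_0\quad\text{and}\quad\P\big[\mathsf{U}_0(r,\beta)^c\big]\leq\delta_0\qquad\text{imply}\qquad h+\lambda_r\leq h_*.
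\end{equation}
\end{proposition}

\begin{proof}
We abbreviate $\lambda=\lambda_r$, $\mathsf{U}_x=\mathsf{U}_x(r,\beta)$ and $\mathsf{E}_x=\{K^h(Q_r(x))\geq\beta r^d\}$. We regard these events as sets of configurations, so that they can be applied to fields other than $\varphi$. Both depend only on the coordinates in $B(x,6r)$. Let $\mathbb{L}=r\Z^2\times\{0\}^{d-2}$. For $x\in\mathbb{L}$, we write $\varphi=\psi^x+\xi^x$ for the decomposition \eqref{markov} with $U=B(x,60r)$. Let $s\geq1$ be a constant to be chosen below. We call $x$ \emph{good} if
\begin{align}
&\max_{B(x,6r)}|\xi^x|\leq s\lambda,\label{good1}\\
&\psi^x-(3s+1)\lambda\in\mathsf{E}_x\quad\text{and}\quad\psi^x-(s+1)\lambda\in\mathsf{U}_x,\label{good2}
\end{align}
and \emph{bad} otherwise.

For each good $x$, choose a connected set $C_x\subset Q_r(x)$ with at least $\beta r^d$ sites, on which $\psi^x\geq h+(3s+1)\lambda$. Let $x$ and $x'$ be good neighbors in $\mathbb{L}$. The set $C_{x'}$ is contained in $x+\Lambda$, and by \eqref{good1} we have $\psi^x\geq\psi^{x'}-2s\lambda$ on it. Hence $\psi^x\geq h+(s+1)\lambda$ on both $C_x$ and $C_{x'}$. By the second condition in \eqref{good2}, these two sets are joined in $B(x,6r)$ by a path on which the same inequality holds. On the two sets and on this path, $\varphi\geq h+\lambda$. Therefore
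\begin{equation}\label{glue}
\text{an infinite self-avoiding good path in $\mathbb{L}$ gives an infinite cluster at level }h+\lambda.
\end{equation}

We now bound the probability of long $*$-paths of bad vertices, using binary trees as in \cite{RS}, Lemma 2.1. In this paragraph we identify $\mathbb{L}$ with $\Z^2$. Let $\ell_n=1000^n$, and define families of subsets of $\Z^2$ by
\[
\mathcal{T}_0=\big\{\{0\}\big\},\qquad\mathcal{T}_{n+1}=\big\{W\cup(y+W')\,;\ W,W'\in\mathcal{T}_n,\ y\in S(0,\ell_{n+1}/2)\big\}.
\]
The following properties are checked by induction on $n$. Every $*$-path from $0$ to $S(0,\ell_n)$ contains a member of $\mathcal{T}_n$. Every $W\in\mathcal{T}_n$ consists of $2^n$ points of $B(0,\ell_n)$. For each $x\in W$,
\begin{equation}\label{sep}
\begin{split}
&W\setminus\{x\}\text{ splits into $n$ groups, where the $k$-th group has}\\
&\text{$2^{k-1}$ points, all at distance at least $\ell_k/4$ from }x.
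\end{split}
\end{equation}
Finally, $|\mathcal{T}_{n+1}|\leq4\ell_{n+1}|\mathcal{T}_n|^2$. Since $\sum_k2^{-k}\log(4\ell_k)<\infty$, this gives $|\mathcal{T}_n|\leq c_2^{2^n}$ for some $c_2\geq1$.

Let $W\in\mathcal{T}_n$, viewed again as a subset of $\mathbb{L}$, and let $J\subset W$. By \eqref{sep}, the points of $J$ are at mutual distance at least $250r$, so the fields $\psi^x$, $x\in J$, are independent. Lemma \ref{Lshift}, with $6r$ in place of $r$, and the hypotheses in \eqref{crit} give
\begin{equation}\label{bad2}
\P\big[\eqref{good2}\text{ fails for all }x\in J\big]\leq\big(c(s)\,\delta_0^{1/2}\big)^{|J|}.
\end{equation}
To treat \eqref{good1}, take any points $y_x\in B(x,18r)$ and any signs $\sigma_x$, $x\in J$. By \eqref{cov} and \eqref{sep}, the centered Gaussian variable $\lambda^{-1}\sum_{x\in J}\sigma_x\xi^x_{y_x}$ has variance at most
\[
c\,|J|\Big(1+\sum_{k\geq1}2^k\ell_k^{2-d}\Big)\leq c'|J|.
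\]
Summing over the signs, we get $\E[\exp\{\lambda^{-1}\sum_{x\in J}|\xi^x_{y_x}|\}]\leq c^{|J|}$. We average the points $y_x$ under the measures $\pi_x$ of Lemma \ref{Lharm}, again with $6r$ in place of $r$. By Jensen's inequality,
\[
\E\Big[\exp\Big\{\lambda^{-1}\sum_{x\in J}\sum_y\pi_x(y)\,|\xi^x_y|\Big\}\Big]\leq c^{|J|}.
\]
With \eqref{harnack} and Markov's inequality, this yields
\begin{equation}\label{bad1}
\P\big[\eqref{good1}\text{ fails for all }x\in J\big]\leq\big(c\,e^{-c's}\big)^{|J|}.
\end{equation}

We choose first $s$ and then $\delta_0$, so that the right-hand sides of \eqref{bad2} and \eqref{bad1} are at most $(8c_2)^{-2|J|}$. If all points of $W$ are bad, then one of \eqref{good1}, \eqref{good2} fails on at least half of $W$. Hence the probability that a bad $*$-path leads from a given vertex of $\mathbb{L}$ to distance $r\ell_n$ is at most
\[
c_2^{2^n}\cdot2\cdot2^{2^n}(8c_2)^{-2^n}\leq2^{-2^n}.
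\]
A bad $*$-circuit surrounding $\mathbb{L}\cap B(0,r\ell_{n_0})$ passes through a point $kre_1$ with $\ell_n\leq k<\ell_{n+1}$ for some $n\geq n_0$, and it leads from that point to distance $r\ell_n$. The probability that such a circuit exists is thus at most $\sum_{n\geq n_0}\ell_{n+1}2^{-2^n}$, which is less than one for large $n_0$. By planar duality, there is with positive probability an infinite self-avoiding good path in $\mathbb{L}$. Now \eqref{glue} shows that $\eta(h+\lambda)>0$, and \eqref{crit} follows.
\end{proof}

We come to the main result.

\begin{theorem}\label{T1}
$(d\geq3$, $\varepsilon\in(0,1)$, $T\geq0)$
\smallskip

\noindent There exists $c(\varepsilon,T)>0$ such that, for all $L\geq1$ and all $h\geq h_*-TL^{-(d-2)/2}$,
\begin{equation}\label{main}
\P\big[K^h(Q_L)<\varepsilon L^d\big]\geq c(\varepsilon,T).
\end{equation}
\end{theorem}

\begin{cor}\label{C1}
$(d\geq3)$
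\smallskip

\noindent There is a giant component at level $h$, in the sense of \eqref{giant}, if and only if $h<h_*$. Moreover, $\P$-almost surely,
\begin{equation}\label{as}
\liminf_{L\to\infty}L^{-d}K^h(B(0,L))\ \begin{cases}>0,&\text{if }h<h_*,\\=0,&\text{if }h\geq h_*.\end{cases}
\end{equation}
\end{cor}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $h<h_*$. By Theorem 1.1 of \cite{DGRS}, outside an event of stretched exponentially small probability in $\ell$, all clusters of $B(0,\ell)$ with diameter at least $\ell/10$ are connected to each other in $B(0,2\ell)$. When this happens, the sites of $B(0,\ell/2)$ which belong to infinite clusters lie in a single cluster of $B(0,2\ell)$. Their density tends to $\eta(h)>0$ by the ergodic theorem. This gives \eqref{giant} and, with the Borel--Cantelli lemma, the first line of \eqref{as}.

Let $h\geq h_*$. Then \eqref{giant} fails by \eqref{main}. The lower limit in \eqref{as} is invariant under translations of $\varphi$, hence almost surely constant. By \eqref{main} and Fatou's lemma, it is at most $2^d\varepsilon$ with positive probability, for every $\varepsilon$. So it vanishes.
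\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first take $h=h_*$. Let
\[
\beta=c_0\varepsilon,\qquad\alpha=\min\{\alpha_0(\varepsilon),7^{-d}\beta\}.
\]
We choose an integer $M\geq2$ such that $\beta M^2\geq1$ and $c_1(\alpha)\beta^{-2}M^{-1/4}\leq\delta_0$, and then set
\[
\delta=\min\big\{\delta_0,\ (3^{-d}M^{-2})^{M^d}\big\}.
\]
Let $L_0$ and $\delta'$ be given by Proposition \ref{Pgrow}. We may assume that $\delta'\leq1/2$. All these numbers depend only on $d$ and $\varepsilon$. We claim that
\begin{equation}\label{claim}
p(Q_L,\varepsilon)>\delta',\qquad\text{for all }L\geq L_0.
\end{equation}

Suppose that \eqref{claim} fails for some $L$, and let $r=ML$. By Proposition \ref{Pgrow},
\begin{equation}\label{dense}
p(Q_r,\beta)\leq\delta\leq\delta_0.
\end{equation}
We check the conditions of Section \ref{S3} with $m=\beta r^d$. Lemma \ref{Lconn} gives \eqref{H1}. By \eqref{Phi} we have $0\leq\Phi\leq7^d/\beta\leq1/\alpha$, which gives \eqref{H2}. To obtain \eqref{H3}, we attach to each of the $M^d$ cells $Q\subset Q_r$ the increasing event
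\[
\{Q_r\text{ contains a connected open set $C$ with }|C|\geq\beta r^d\text{ and }|C\cap Q|\geq\beta L^d\}.
\]
One of these events occurs whenever $K^h(Q_r)\geq\beta r^d$. By \eqref{sqrt} and \eqref{dense}, there is a cell $Q$ whose event fails with probability at most $3^{-d}M^{-2}$. Any cell of $\Lambda$ is the image of $Q$ under a translation, and this translation maps $Q_r$ into $\Lambda'$. On the translated event, the set $C$ is part of a large cluster, and the cell is full. So the expected number of cells which are not full is at most $(3M)^d\,3^{-d}M^{-2}=M^{d-2}$, and \eqref{H3} holds.

Proposition \ref{Puniq} now gives $\P[\mathsf{U}_0(r,\beta)^c]\leq\delta_0$. With \eqref{dense}, Proposition \ref{Pcrit} yields $h_*+\lambda_r\leq h_*$, which is absurd. This proves \eqref{claim}.

For $L<L_0$, all sites of $Q_L$ are closed with probability at least $\P[\varphi_0<h_*]^{L_0^d}>0$, by the FKG inequality. Thus \eqref{main} holds for $h=h_*$ and all $L\geq1$. Finally, we apply \eqref{CM1} to $\varphi$, with $k=T\lambda_L\chi^{0,L}$, and obtain
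\[
\P\big[K^{h_*-T\lambda_L}(Q_L)<\varepsilon L^d\big]\geq e^{-cT^2}\,\P\big[K^{h_*}(Q_L)<\varepsilon L^d\big]^2.
\]
Since $K^h(Q_L)$ is non-increasing in $h$, the proof of Theorem \ref{T1} is complete.
\end{proof}

Recall that $N^h_\ell$ is the number of clusters of $B(0,2\ell)$ which meet both $B(0,\ell)$ and $S(0,2\ell)$.

\begin{theorem}\label{T2}
$(d\geq3$, $h\in\mathbb{R})$
\smallskip

\noindent If $\eta(h)>0$ and $\sup_\ell\E[N^h_\ell]<\infty$, then $h<h_*$. In particular, \eqref{R3} holds.
\end{theorem}

\begin{proof}
We write $\eta=\eta(h)$ and $b=\sup_\ell\E[N^h_\ell]$, and we let $\cC$ be the union of the infinite clusters. By the ergodic theorem, the density of $\cC$ in a cube tends to $\eta$ in $L^1$ as the side length grows.

Fix $k\geq1$ with $b/k<\delta_0$, and let $\beta=2^{-d-1}\eta/k$. The sites of $\cC\cap B(0,\ell)$ are shared among at most $N^h_\ell$ clusters of $B(0,2\ell)$, and $\P[N^h_\ell>k]\leq b/k$. For $\ell=\lfloor(L-1)/4\rfloor$, the box $Q_L$ contains a translate of $B(0,2\ell)$, and $|B(0,\ell)|/L^d$ tends to $2^{-d}$. It follows that
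\begin{equation}\label{dense2}
p(Q_L,\beta)\leq\delta_0,\qquad\text{for all large }L.
\end{equation}
We now set
\[
\alpha=\min\Big\{\alpha_0(\beta),\ \frac\eta3,\ \frac\eta{3b+1},\ \frac1{2b+2}\Big\},
\]
and choose $M\geq2$ such that $\beta M^2\geq1$ and $c_1(\alpha)\beta^{-2}M^{-1/4}\leq\delta_0$. With $M$ fixed, we check the conditions of Section \ref{S3} for large $L$, this time with $m=r^d/M^2$. Condition \eqref{H1} follows from \eqref{dense2} and Lemma \ref{Lconn}.

Consider \eqref{H2}. Each piece is either contained in $\cC$ or disjoint from it. A piece of the first kind which meets $\Lambda'$ also meets $S(0,6r)$, so these pieces contribute between $0$ and $N^h_{3r}$ to $\Phi$. The pieces of the second kind contribute $|\Lambda'\setminus\cC|/m$, up to an error caused by finite clusters with at least $m$ sites. The mean of this error is at most
\[
7^dM^2\,\P[\text{the cluster of $0$ is finite and has at least $m$ sites}],
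\]
which tends to $0$ as $L\to\infty$. Moreover, with $u=(1-\eta)|\Lambda'|/m$, the difference $|\Lambda'\setminus\cC|/m-u$ tends to $0$ in $L^1$. For large $L$ we thus have $\E[\,|\Phi-u|\,]\leq b+1$. Hence $\E[\,|\Phi-\E[\Phi]|\,]\leq2b+2$, and \eqref{H2} holds.

Consider \eqref{H3}. The expected number of cells containing fewer than $\frac23\eta L^d$ sites of $\cC$ tends to $0$ as $L\to\infty$. Any other cell which is not full contains at least $\frac13\eta L^d$ sites of $\cC$ that are not in large clusters. There are at most $mN^h_{3r}$ such sites in $\Lambda'$, and $m=M^{d-2}L^d$. So for large $L$, the expected number of cells which are not full is at most $1+3bM^{d-2}/\eta$, and \eqref{H3} holds.

By Proposition \ref{Puniq}, $\P[\mathsf{U}_0(r,\beta)^c]\leq\delta_0$ for large $L$. We also have $p(Q_r,\beta)\leq\delta_0$ by \eqref{dense2}. Proposition \ref{Pcrit} gives $h<h_*$.
\end{proof}

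\begin{remark}\label{Rem}$\quad$
\smallskip

\noindent1) It remains open whether $\eta(h_*)=0$ for all $d\geq3$. If $\eta(h_*)$ were positive, then by Theorem \ref{T2} the mean number of crossing clusters would be unbounded. The infinite cluster could then fall apart, inside a large box, into many clusters of small density. Our argument does not exclude this, because the constant $\alpha$ in \eqref{H1} and \eqref{H2} would degenerate with $L$.

\medskip

\noindent2) Theorem \ref{T1} bounds $\P[K^{h_*}(Q_L)\geq\varepsilon L^d]$ away from one. One expects this probability to tend to zero, and we do not prove this. The square-root trick in Lemma \ref{Lstep} needs a probability close to one to begin with.

\medskip

\noindent3) Section \ref{S2} applies to any positively associated percolation model with the symmetries of $\Z^d$. The free field enters through the conditioning in Lemma \ref{Ltwo} and through Proposition \ref{Pcrit}. It would be interesting to find substitutes for these two steps for the vacant set of random interlacements. \hfill$\square$
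\end{remark}

\begin{thebibliography}{99}\small

\bibitem{A} M. Aizenman. On the number of incipient spanning clusters. \emph{Nuclear Phys. B}, 485:551--582, 1997.

\bibitem{AKN} M. Aizenman, H. Kesten and C. M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.}, 111:505--531, 1987.

\bibitem{BR} A. Blanc-Renaudie. Notes on Kozma and Nitzan's proof of $\theta(p_c)=0$. arXiv:2610.10502, 2026.

\bibitem{BCKS} C. Borgs, J. T. Chayes, H. Kesten and J. Spencer. Uniform boundedness of critical crossing probabilities implies hyperscaling. \emph{Random Structures Algorithms}, 15:368--413, 1999.

\bibitem{BLM} J. Bricmont, J. L. Lebowitz and C. Maes. Percolation in strongly correlated systems: the massless Gaussian field. \emph{J. Stat. Phys.}, 48:1249--1268, 1987.

\bibitem{C} R. Cerf. A lower bound on the two-arms exponent for critical percolation on the lattice. \emph{Ann. Probab.}, 43:2458--2480, 2015.

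\bibitem{DPR} A. Drewitz, A. Pr\'evost and P.-F. Rodriguez. The sign clusters of the massless Gaussian free field percolate on $\Z^d$, $d\geq3$ (and more). \emph{Comm. Math. Phys.}, 362:513--546, 2018.

\bibitem{DGRS} H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo. Equality of critical parameters for percolation of Gaussian free field level sets. \emph{Duke Math. J.}, 172:839--913, 2023.

\bibitem{H} T. Hutchcroft. Locality of the critical probability for transitive graphs of exponential growth. \emph{Ann. Probab.}, 48:1352--1371, 2020.

\bibitem{KN} G. Kozma and S. Nitzan. A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality. arXiv:2401.12397, 2024.

\bibitem{La} G. F. Lawler. \emph{Intersections of Random Walks}. Birkh\"auser, 1991.

\bibitem{LS} J. L. Lebowitz and H. Saleur. Percolation in strongly correlated systems. \emph{Physica A}, 138:194--205, 1986.

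\bibitem{Le} J. Leder. $\theta(p_c)=0$ for Bernoulli bond percolation on $\Z^d$ in all dimensions $d\geq2$. Lean 4 formalization, 2026.

\bibitem{Lu} T. Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.}, 44:2117--2146, 2016.

\bibitem{PS} C. Panagiotis and F. Severo. Analyticity of Gaussian free field percolation observables. \emph{Comm. Math. Phys.}, 396:187--223, 2022.

\bibitem{P} L. D. Pitt. Positively correlated normal variables are associated. \emph{Ann. Probab.}, 10:496--499, 1982.

\bibitem{RS} P.-F. Rodriguez and A.-S. Sznitman. Phase transition and level-set percolation for the Gaussian free field. \emph{Comm. Math. Phys.}, 320:571--601, 2013.

\bibitem{SS} V. Sidoravicius and A.-S. Sznitman. Connectivity bounds for the vacant set of random interlacements. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 46:976--990, 2010.

\bibitem{S} A.-S. Sznitman. Disconnection and level-set percolation for the Gaussian free field. \emph{J. Math. Soc. Japan}, 67:1801--1843, 2015.

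\bibitem{W} A. Weinrib. Long-range correlated percolation. \emph{Phys. Rev. B}, 29:387--395, 1984.

\bibitem{WY} W. Wu and S. Yang. A new proof for $\theta(p_c)=0$. arXiv:2612.32129, 2026.

\end{thebibliography}

\end{document}
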